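\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\DTPhi}{\widetilde{\Delta}_t \Phi}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of Dimension-Free Bounds\\ for Chasing Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Argue, Gupta and Guruganesh showed that convex functions with condition
  number $\kappa$ can be chased with competitive ratio $O(\sqrt\kappa)$, in
  any dimension and over any convex action space. We give a short proof of
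  this theorem, with ratio $2+2\sqrt\kappa$. The algorithm takes one proximal
  step on the $3/2$ power of the current function. The analysis consists of
  the optimality condition for that step, tested at two points, and one use of
  the AM-GM inequality. Adding a cubic term to the step gives ratio
  $2+4\kappa^{1/3}$ by the same argument. This recovers, with a smaller
  constant, the order-optimal bound recently proved by He, Yang, Jiang and
  Zhang.
\end{abstract}

\section{Introduction}

We study \emph{convex function chasing} (CFC), which goes back
to~\cite{FL93} and is also known as \emph{smoothed online convex
optimization}~\cite{LWAT13,CGW18}. A player lives in a convex action space
$K\subseteq\R^d$ and begins at a point $x_0$. In round $t$ a convex function
$f_t:\R^d\to[0,\infty)$ is revealed, and the player answers with a point
$x_t\in K$. After $T$ rounds the player has paid
\[
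  \sum_{t=1}^T \Big( \|x_t-x_{t-1}\| + f_t(x_t) \Big),
\]
where $\|\cdot\|$ is the Euclidean norm. The two terms are the \emph{movement
cost} and the \emph{hit cost}. An online algorithm is \emph{$C$-competitive}
if, on every input, it pays at most $C$ times the cost of the best sequence of
points in $K$ chosen with hindsight.

For arbitrary convex functions the competitive ratio must grow with
$d$~\cite{FL93}. The main theorem of Argue, Gupta and
Guruganesh~\cite{AGG20} removes this dependence when every function has
condition number at most $\kappa$. Our purpose is to prove their theorem as
simply as we can.

\paragraph{Well-Conditioned Functions.}
We prove the following version of~\cite[Theorem~1.1]{AGG20}.

\begin{theorem}[Well-Conditioned Functions]
  \label{thm:main}
  Constrained CFC with $\kappa$-well-conditioned functions admits a
  deterministic $(2+2\sqrt\kappa)$-competitive algorithm.
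\end{theorem}

As in the original, the dimension and the action space are arbitrary, and the
strong convexity and smoothness constants may change from round to round. The
ratio obtained in~\cite{AGG20} is $4+4\sqrt{2\kappa}$.

The earlier proofs start by finding a point at which the hit cost and the
movement cost are \emph{balanced}. That point is defined implicitly, and work
is needed to understand it, particularly when $K\neq\R^d$. We do not balance
the costs. Instead we take an ordinary proximal step on a multiple of
$f_t^{3/2}$. The exponent is chosen so that the movement cost is automatically
at most the hit cost, and the analysis needs nothing more from balance.

\paragraph{The Optimal Exponent.}
Every algorithm has ratio $\Omega(\kappa^{1/3})$ when the dimension is
unrestricted~\cite[Theorem~1.2]{AGG20}. He, Yang, Jiang and
Zhang~\cite{HYJZ26} recently matched this with ratio
$\frac{32}{7}(1+\kappa^{1/3})$, assuming only quadratic growth in place of
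strong convexity. One more lemma gives their result as well.

\begin{theorem}[Quadratic Growth]
  \label{thm:cube}
  Constrained CFC admits a deterministic $(2+4\kappa^{1/3})$-competitive
  algorithm when each $f_t$ is convex, is $\beta_t$-smooth, and has
  $\alpha_t$-quadratic growth, with $\beta_t\le\kappa\alpha_t$.
\end{theorem}

Both proofs are self-contained. No result of~\cite{AGG20} or~\cite{HYJZ26} is
used in them.

\subsection{Related Work}

For general convex functions, the ratio $O(\min(d,\sqrt{d\log T}))$ is due
to~\cite{AGGT20,Sel20}, and a lower bound linear in $d$ appears
in~\cite{Chr26}. Chen, Goel and Wierman~\cite{CGW18} introduced \emph{Online
Balanced Descent} and showed that it has a dimension-free ratio for functions
that grow linearly away from their minimizers.

We know of two earlier proofs of an $O(\sqrt\kappa)$ bound or better. The
first~\cite{AGG20} analyzes a constrained form of Online Balanced Descent. It
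defines the step by a nonconvex program, shows that the same point solves a
convex program, and extracts a multiplier and a normal vector from the KKT
conditions. It then compares two angles and turns the comparison into a drop in
potential by the law of cosines. We keep the outer frame of that proof: the
distance potential, the comparison of the two players' hit costs, the standard
bound $\|\nabla f\|^2\le2\beta f$, and the use of AM-GM on the strong convexity
inequality. The other steps just listed are no longer needed.

The second proof~\cite{HYJZ26} analyzes \emph{Clipped Proximal Descent}. This
algorithm first tests whether to jump to the minimizer of $f_t$ over $K$. If
not, it searches for a balancing proximal parameter, makes a clipped move
toward the global minimizer, and projects onto a sublevel set. Separate lemmas
show that the parameter exists and that the combined move makes progress. The
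exponent $1/3$ is theirs, as is the insight that it comes from combining a
proximal step with a pull toward the minimizer. Condition~(B) below plays the
role of their Lemma~6.

For \emph{squared} movement costs, Goel, Lin, Sun and Wierman~\cite{GLSW19} had
already viewed Online Balanced Descent as a proximal method, and had improved
it by adding a quadratic regularizer centered at the minimizer. Our cubic term
is an analogue of that regularizer. What is new here, to our knowledge, is the
use of the fixed functions $f_t^{3/2}$ and $\|x-x_t^*\|^3$, which reduces each
round to one explicit convex program, and the resulting analysis.

\subsection{Definitions and Notation}

All functions $f_t$ are non-negative, convex and differentiable on $\R^d$. For
$\alpha,\beta>0$, consider the inequalities
\[
  \frac\alpha2\|y-x\|^2
  \;\le\; f(y)-f(x)-\ip{\nabla f(x),y-x}
  \;\le\; \frac\beta2\|y-x\|^2 .
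\]
We call $f$ \emph{$\alpha$-strongly convex} if the left one holds for all
$x,y\in\R^d$, and \emph{$\beta$-smooth} if the right one does. It is
\emph{$\kappa$-well-conditioned} if both hold with $\beta\le\kappa\alpha$. It
has \emph{$\alpha$-quadratic growth} if it has a global minimizer $x^*$ with
$f(x)-f(x^*)\ge\frac\alpha2\|x-x^*\|^2$ for all $x$. Strong convexity implies
quadratic growth with the same $\alpha$. We do not require $x^*\in K$ or
$f(x^*)=0$.

We take $K$ to be closed and to contain $x_0$. Appendix~\ref{sec:conventions}
shows that either convention can be dropped at the price of a constant factor.

\paragraph{Cost and Potential.}
The algorithm's points are $x_1,\dots,x_T$. We compare them with an arbitrary
sequence $y_1,\dots,y_T\in K$, called $OPT$, and set $y_0:=x_0$. Write
$\cost_t(ALG)$ and $\cost_t(OPT)$ for what the two sequences pay in round $t$.
The potential is $\Phi_t:=\|x_t-y_t\|$, and $\Delta_t\Phi:=\Phi_t-\Phi_{t-1}$.
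Since $\Phi_0=0\le\Phi_T$, a bound
$\cost_t(ALG)+a\,\Delta_t\Phi\le C\cost_t(OPT)$ with $a\ge0$, valid in every
round, sums to give $C$-competitiveness.

\section{Algorithms}

Both algorithms take a proximal step on an auxiliary function $h_t$, and they
differ only in the choice of that function. Theorem~\ref{thm:main} is proved in
\S\ref{sec:sqrt} and Theorem~\ref{thm:cube} in \S\ref{sec:cube}.

\subsection{The Proximal Step:
  \texorpdfstring{$O(\sqrt\kappa)$}{O(sqrt(kappa))}-Competitiveness}
\label{sec:sqrt}

\begin{quote}
  \textbf{The Proximal Algorithm.} On receiving $f_t$, choose a convex
  differentiable function $h_t:\R^d\to[0,\infty)$ and move to
  \[
    x_t:=\argmin_{x\in K}\Big\{\tfrac12\|x-x_{t-1}\|^2+h_t(x)\Big\}.
  \]
\end{quote}
The objective is strongly convex and $K$ is closed and convex, so $x_t$ exists
and is unique. For a $\beta$-smooth request $f$, our choice of auxiliary
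function is
\begin{equation}
  \label{eq:g}
  g(x):=\frac{2}{3\sqrt{2\beta}}\,f(x)^{3/2},
  \qquad\text{so that}\qquad
  \nabla g(x)=\sqrt{\frac{f(x)}{2\beta}}\;\nabla f(x).
\end{equation}
It is convex and differentiable, because $s\mapsto s^{3/2}$ is convex,
increasing and continuously differentiable on $[0,\infty)$.

To see where $g$ comes from, note that an unconstrained balanced step travels a
distance $f$ against the gradient, so its step size is $f/\|\nabla f\|$.
Replacing $\|\nabla f\|$ by its upper bound $\sqrt{2\beta f}$ gives the step
size in~\eqref{eq:g}. This depends on $x$ only through $f(x)$, so it can be
absorbed into the function.

\subsubsection{The Analysis}

We need two properties of the auxiliary function. The first keeps the step
short. The second says that the step makes progress toward any point of much
smaller hit cost.

\begin{definition}
  Let $c>0$. A convex differentiable function $h:\R^d\to[0,\infty)$ is a
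  \emph{$c$-guide} for $f$ if
  \begin{enumerate}
  \item[(A)] $\|\nabla h(x)\|\le f(x)$ for all $x$, and
  \item[(B)] $\displaystyle
    \Big\langle\nabla h(x),\frac{x-y}{\|x-y\|}\Big\rangle
    \ge\frac{f(x)-f(y)}{c}-f(y)$ whenever $f(x)>f(y)$.
  \end{enumerate}
\end{definition}

\begin{theorem}
  \label{thm:prox}
  If each $h_t$ is a $c$-guide for $f_t$, then in every round
  \[
    \cost_t(ALG)+2c\,\Delta_t\Phi\le(2+2c)\cost_t(OPT).
  \]
  In particular, the Proximal Algorithm is $(2+2c)$-competitive.
\end{theorem}

\begin{proof}
  Let $y\in K$ with $y\ne x_t$, and put $u:=(x_t-y)/\|x_t-y\|$. The direction
  $-u$ is feasible at $x_t$, so optimality gives
  $\ip{x_t-x_{t-1}+\nabla h_t(x_t),u}\le0$. By Cauchy--Schwarz,
  \begin{equation}
    \label{eq:step}
    \ip{\nabla h_t(x_t),u}
    \le\ip{x_{t-1}-y,u}-\ip{x_t-y,u}
    \le\|x_{t-1}-y\|-\|x_t-y\|.
  \end{equation}
  Taking $y=x_{t-1}$ and using (A), we get
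  \begin{equation}
    \label{eq:move}
    \|x_t-x_{t-1}\|\le\|\nabla h_t(x_t)\|\le f_t(x_t),
  \end{equation}
  which is also true when $x_t=x_{t-1}$. Next, with
  $\DTPhi:=\|x_t-y_t\|-\|x_{t-1}-y_t\|$, we claim that
  \begin{equation}
    \label{eq:key}
    f_t(x_t)+c\,\DTPhi\le(1+c)f_t(y_t).
  \end{equation}
  If $f_t(x_t)\le f_t(y_t)$, this holds because
  $\DTPhi\le\|x_t-x_{t-1}\|\le f_t(x_t)$. Otherwise, it follows from
  \eqref{eq:step} with $y=y_t$ and (B).

  Finally, $\cost_t(ALG)\le2f_t(x_t)$ by~\eqref{eq:move}, and
  $\Delta_t\Phi\le\DTPhi+\|y_t-y_{t-1}\|$ by the triangle inequality.
  Doubling~\eqref{eq:key} completes the proof.
\end{proof}

\begin{lemma}
  \label{lem:sqrt}
  If $f\ge0$ is $\alpha$-strongly convex and $\beta$-smooth, then the function
  $g$ in~\eqref{eq:g} is a $\sqrt{\beta/\alpha}$-guide for $f$.
\end{lemma}

\begin{proof}
  By smoothness,
  $0\le f\big(x-\frac1\beta\nabla f(x)\big)
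   \le f(x)-\frac1{2\beta}\|\nabla f(x)\|^2$.
  Thus $\|\nabla f(x)\|\le\sqrt{2\beta f(x)}$, which gives (A).

  For (B), let $\delta:=f(x)-f(y)>0$, $r:=\|x-y\|$ and $u:=(x-y)/r$. Strong
  convexity says that $\ip{\nabla f(x),x-y}\ge\delta+\frac\alpha2r^2$. Using
  $f(x)\ge\delta$ and then AM-GM,
  \[
    \ip{\nabla g(x),u}
    \ge\sqrt{\frac{\delta}{2\beta}}\,\Big(\frac\delta r+\frac{\alpha r}{2}\Big)
    \ge\sqrt{\frac{\delta}{2\beta}}\cdot\sqrt{2\alpha\delta}
    =\frac{\delta}{\sqrt{\beta/\alpha}}. \qedhere
  \]
\end{proof}

A $c$-guide is also a $c'$-guide for every $c'\ge c$. Hence
Theorem~\ref{thm:prox} applies with $c=\sqrt\kappa$, and
Theorem~\ref{thm:main} is proved.

\begin{remark}
  Unlike Online Balanced Descent, the algorithm uses a smoothness constant of
  $f_t$. This is not extra information: $f_t$ is revealed before the move, so
  the player can use its least smoothness constant. The values of $\kappa$ and
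  $T$ are never needed.
\end{remark}

\subsection{Adding a Cubic Term:
  \texorpdfstring{$O(\kappa^{1/3})$}{O(cube-root-kappa)}-Competitiveness}
\label{sec:cube}

The proof of Lemma~\ref{lem:sqrt} did not use the slack $-f(y)$ in (B). We now
spend it on a pull toward the minimizer, which replaces the term linear in $r$
by a term quadratic in $r$.

\begin{quote}
  \textbf{The Cubic Proximal Algorithm.} Suppose the request $f$ is
  $\beta$-smooth and has $\alpha$-quadratic growth about its minimizer $x^*$.
  Take the proximal step with
  \[
    h:=\tfrac23\,g+\tfrac13\,q,
    \qquad\text{where}\qquad
    q(x):=\frac\alpha6\,\|x-x^*\|^3
  \]
  and $g$ is as in~\eqref{eq:g}.
\end{quote}
Again the parameters can be read off from $f$, by taking the least valid
$\beta$ and the largest valid $\alpha$.

\subsubsection{The Analysis}

We use the uniform convexity of the cubed norm, which is familiar from cubic
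regularization~\cite{Nes08}. For all $x,y\in\R^d$,
\begin{equation}
  \label{eq:cubic}
  \big\langle\,\|x\|x-\|y\|y,\;x-y\,\big\rangle
  =\frac{\|x\|+\|y\|}{2}\Big(\|x-y\|^2+\big(\|x\|-\|y\|\big)^2\Big)
  \ge\frac12\|x-y\|^3 .
\end{equation}
Indeed, both sides of the equality expand to
$\|x\|^3+\|y\|^3-(\|x\|+\|y\|)\ip{x,y}$, and $\|x\|+\|y\|\ge\|x-y\|$.

\begin{lemma}
  \label{lem:cube}
  If $f\ge0$ is convex, is $\beta$-smooth, and has $\alpha$-quadratic growth,
  then $h$ is a $2(\beta/\alpha)^{1/3}$-guide for $f$.
\end{lemma}

\begin{proof}
  Translate so that $x^*=0$. The function $q$ is convex with
  $\nabla q(x)=\frac\alpha2\|x\|x$, so quadratic growth and $f(0)\ge0$ give
  $\|\nabla q\|\le f$ everywhere. The bound $\|\nabla g\|\le f$ in
  Lemma~\ref{lem:sqrt} used only smoothness and non-negativity. Averaging the
  two bounds gives (A).

  For (B), define $\delta$, $r$ and $u$ as before. Convexity gives
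  $\ip{\nabla f(x),u}\ge\delta/r$. Together with $f(x)\ge\delta$
  and~\eqref{eq:cubic}, this yields
  \[
    \ip{\nabla g(x),u}\ge\frac{\delta^{3/2}}{\sqrt{2\beta}\,r}
    \qquad\text{and}\qquad
    \ip{\nabla q(x),u}\ge\frac{\alpha r^2}{4}+\ip{\nabla q(y),u}
    \ge\frac{\alpha r^2}{4}-f(y).
  \]
  By AM-GM with weights $\frac23$ and $\frac13$,
  \[
    \ip{\nabla h(x),u}+f(y)
    \ge\frac23\cdot\frac{\delta^{3/2}}{\sqrt{2\beta}\,r}
      +\frac13\cdot\frac{\alpha r^2}{4}
    \ge\Big(\frac{\delta^3}{2\beta r^2}\cdot\frac{\alpha r^2}{4}\Big)^{1/3}
    =\frac{\delta}{2(\beta/\alpha)^{1/3}}. \qedhere
  \]
\end{proof}

Theorem~\ref{thm:prox} with $c=2\kappa^{1/3}$ now proves
Theorem~\ref{thm:cube}.

\appendix

\section{Conventions on the Action Space}
\label{sec:conventions}

Suppose we have a $C$-competitive algorithm for closed action spaces that
contain the starting point.

\paragraph{Starting Outside $K$.}
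If $K$ is closed and $x_0\notin K$, run the algorithm from the projection
$x_0'$ of $x_0$ onto $K$. For every $y_1\in K$, both $\|x_0-x_0'\|$ and
$\|x_0'-y_1\|$ are at most $\|x_0-y_1\|$. So the extra movement costs at most
$OPT$, and changing the starting point does not increase $OPT$. The ratio is at
most $C+1$.

\paragraph{Sets That Are Not Closed.}
If $x_0\in K$ and $K$ is not closed, simulate the algorithm on the closure of
$K$. Let $x_t$ be its points and $A_t$ its total cost through round $t$. Play a
point $\tilde x_t\in K$ with
\[
  2\|\tilde x_t-x_t\|+|f_t(\tilde x_t)-f_t(x_t)|\le2^{-t}A_t .
\]
Such a point exists by continuity when $A_t>0$, and when $A_t=0$ we may take
$\tilde x_t=x_t=x_0$. By the triangle inequality the total cost is at most
$A_T+\sum_t2^{-t}A_t\le2A_T$, so the ratio is at most $2C$.

\end{document}
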